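\documentclass[preprint]{elsarticle}

\usepackage{hyperref}
\usepackage{proof,amsmath,amsthm,amssymb}

\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\MALC}{\mathbf{MALC}}
\newcommand{\MALCs}{\mathbf{MALC}^{\boldsymbol{*}}}
\newcommand{\MALCd}{\mathbf{MALC}+\mathcal{D}}
\newcommand{\AMALC}{\mathbf{AMALC}^{\boldsymbol{*}}}
\newcommand{\ILL}{\mathbf{ILL}}
\newcommand{\IAL}{\mathbf{IAL}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\LLe}{\mathbf{L}^{+\varepsilon}(\BS,\wedge,\One)}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Var}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{Short Proofs for Language Models of Two Extensions of the Lambek Calculus}
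\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Kanovich, Kuznetsov, and Scedrov.
The first says that a certain sequent built from divisions and disjunction
follows from the distributivity law, but has no derivation even in
intuitionistic affine logic. We replace the original exhaustive proof search
by a computation with four principal ideals of a polynomial ring. The second
says that, in the language of one division, conjunction, and the unit, every
logic between a certain basic calculus and the theory of language models is
undecidable. We encode Post normal systems in place of Minsky machines, and
the required model becomes just the set of generated words. As by-products, we
write down a sequent which separates regular language models from arbitrary
ones, and show that the theory of regular models is undecidable as well.
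\end{abstract}

\end{frontmatter}

\section{Introduction}

Lambek's calculus~\cite{Lambek58} describes concatenation of formal languages
together with its two residuals. Pentus~\cite{Pentus95} showed that this
description is complete. Kanovich, Kuznetsov, and Scedrov~\cite{KKS} studied
what happens when union, intersection, and the unit are added, and proved two
main negative results: incompleteness with union alone, and undecidability
with intersection and the unit. In this article we prove both, in their
original generality, by simpler arguments.

Let us fix the calculi. Formulae are built from variables by $\cdot$, $\BS$,
$\SL$, $\vee$, and $\wedge$. In a sequent $\Gamma \vdash C$, the antecedent
$\Gamma$ is a finite sequence of formulae. The system $\MALCs$ has the axioms
$A \vdash A$ and the rules below ($i = 1,2$):
$$
\infer[\BS L]{\Gamma, \Pi, A \BS B, \Delta \vdash C}
{\Pi \vdash A & \Gamma, B, \Delta \vdash C}
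\qquad
\infer[\BS R]{\Pi \vdash A \BS B}{A, \Pi \vdash B}
\qquad
\infer[\cdot L]{\Gamma, A \cdot B, \Delta \vdash C}{\Gamma, A, B, \Delta \vdash C}
$$
$$
\infer[\SL L]{\Gamma, B \SL A, \Pi, \Delta \vdash C}
{\Pi \vdash A & \Gamma, B, \Delta \vdash C}
\qquad
\infer[\SL R]{\Pi \vdash B \SL A}{\Pi, A \vdash B}
\qquad
\infer[\cdot R]{\Gamma, \Delta \vdash A \cdot B}{\Gamma \vdash A & \Delta \vdash B}
$$
$$
\infer[\vee L]{\Gamma, A \vee B, \Delta \vdash C}
{\Gamma, A, \Delta \vdash C & \Gamma, B, \Delta \vdash C}
\qquad
\infer[\vee R]{\Pi \vdash A_1 \vee A_2}{\Pi \vdash A_i}
$$
$$
\infer[\wedge L]{\Gamma, A_1 \wedge A_2, \Delta \vdash C}{\Gamma, A_i, \Delta \vdash C}
\qquad
\infer[\wedge R]{\Pi \vdash A \wedge B}{\Pi \vdash A & \Pi \vdash B}
\qquad
\infer[Cut]{\Gamma, \Pi, \Delta \vdash C}{\Pi \vdash A & \Gamma, A, \Delta \vdash C}
$$
Forbidding empty antecedents gives $\MALC$, the {\em multiplicative-additive
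Lambek calculus.} We also need two structural rules:
$$
\infer[P]{\Gamma, A, B, \Delta \vdash C}{\Gamma, B, A, \Delta \vdash C}
\qquad
\infer[W]{\Gamma, A, \Delta \vdash C}{\Gamma, \Delta \vdash C}
$$
The extensions of $\MALCs$ by $P$, by $W$, and by both are called $\ILL$,
$\AMALC$, and $\IAL$ respectively. Thus $\IAL$, {\em intuitionistic affine
logic,} is the strongest of the five systems.

An {\em L$\varepsilon$-model} over an alphabet $\Sigma$ assigns to each
formula $A$ a language $v(A) \subseteq \Sigma^*$. The connectives $\cdot$,
$\vee$, $\wedge$ are read as concatenation, union, and intersection, and the
divisions as
$$
K \BS L = \{ u \in \Sigma^* \mid Ku \subseteq L \}, \qquad
L \SL K = \{ u \in \Sigma^* \mid uK \subseteq L \}.
$$
When the constant $\One$ is present, $v(\One) = \{\varepsilon\}$, where
$\varepsilon$ is the empty word. For $\Gamma = A_1, \ldots, A_n$ we put
$v(\Gamma) = v(A_1) \cdots v(A_n)$, which is $\{\varepsilon\}$ for $n = 0$.
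The sequent $\Gamma \vdash C$ is {\em true} if $v(\Gamma) \subseteq v(C)$.
{\em L-models,} the semantics of $\MALC$, are defined in the same way, with
$\Sigma^+$ in place of $\Sigma^*$ and without $\One$.

The two theorems are proved in Sections~\ref{S:distr} and~\ref{S:unit}, which
are independent of each other. No lemma of~\cite{KKS} is assumed. Numbered
references to that article follow its arXiv version.

\section{Distributivity in the Fragment with Disjunction}\label{S:distr}

Since union and intersection are set-theoretic, language models satisfy
$$
(A \vee C) \wedge (B \vee C) \vdash (A \wedge B) \vee C.
\eqno{(\mathcal{D})}
$$
We write $\MALCd$ for $\MALC$, including $Cut$, with this additional axiom
scheme. To separate a consequence of $\mathcal{D}$ from $\IAL$, we need a
non-distributive structure in which both $P$ and $W$ are valid. Commutative
algebra provides one.

\subsection{Soundness for Ideals of a Ring}

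Ideals of a commutative ring are the classical example of a residuated
lattice, see Ward and Dilworth~\cite{WardDilworth}. We recall the part of this
fact that we use. For ideals $I$ and $J$ of a commutative ring $R$ with unit,
$IJ$ is their product and $(J : I) = \{ r \in R \mid rI \subseteq J \}$ is
their quotient.

\begin{definition}
An {\em ideal model} assigns to each formula $A$ an ideal $v(A)$ of $R$, so
that
\begin{align*}
& v(A \cdot B) = v(A)\,v(B), && v(A \BS B) = v(B \SL A) = (v(B) : v(A)),\\
& v(A \vee B) = v(A) + v(B), && v(A \wedge B) = v(A) \cap v(B).
\end{align*}
The sequent $A_1, \ldots, A_n \vdash C$ is true if
$v(A_1) \cdots v(A_n) \subseteq v(C)$, where the empty product is $R$.
\end{definition}

\begin{proposition}\label{P:sound}
Sequents derivable in $\IAL$ are true in all ideal models.
\end{proposition}

\begin{proof}
The product of ideals is associative, commutative, and monotone, and $R$ is
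its unit. This validates $\cdot L$, $\cdot R$, $Cut$, and $P$. The rule $W$ is
valid because $IJ \subseteq I$. The equivalence
$IJ \subseteq K \iff J \subseteq (K : I)$ gives $\BS R$ and $\SL R$, and its
consequence $I\,(K : I) \subseteq K$ gives $\BS L$ and $\SL L$. Finally, sum
and intersection are the join and the meet of ideals, and
$I(J + K) = IJ + IK$. This validates the rules for $\vee$ and $\wedge$.
\end{proof}

\subsection{Incompleteness without Conjunction}

Let $x$, $y$, $z$, $w$ be distinct variables, and let
$$
A = (x \SL y) \vee w, \qquad B = (x \SL z) \vee w, \qquad
C = (x \SL y) \vee (x \SL z) \vee w.
$$

\begin{theorem}[{\cite[Theorem~7]{KKS}}]\label{Th:disj}
The sequent
$$
A \SL C,\ A,\ A \BS B \vdash (x \SL (y \vee z)) \vee w
$$
has a derivation in $\MALCd$ and has no derivation in $\IAL$.
\end{theorem}

By the first claim, this sequent is true in all L-models and all
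L$\varepsilon$-models. By the second, none of our five systems derives it.
Hence the $(\BS,\SL,\vee)$-fragment of each of them is incomplete for any
class of such models, and adding $\mathcal{D}$ is not conservative over that
fragment.

Some comments on earlier proofs are in order. The first claim is the easy one.
For it we spell out the argument of~\cite{KKS}, which uses the diamond
construction of Lambek and Pentus. The second claim is established
in~\cite{KKS} by several pages of proof search, with four cases and nested
subcases. That article also reports a five-element counter-model, due to an
anonymous reviewer of its conference version~\cite{KKSWoLLIC}. This is the
closest predecessor of our proof. It does not validate $W$, however, and so
does not cover $\AMALC$ or $\IAL$.

As in the reviewer's model, we shall give $A$, $B$, and $C$ the same value. In
an ideal model both divisions in the antecedent then disappear. The ideals
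$(s)$, $(t)$, $(s+t)$, a textbook example of non-distributivity, serve this
purpose, and the first two are quotients of the single ideal $(st)$.

\begin{proof}[Proof of Theorem~\ref{Th:disj}]
{\em Derivability.} The rules for $\vee$ give $A \vdash C$ and $B \vdash C$.
By $\BS L$ we get $A, A \BS B \vdash B$ and $A, A \BS B \vdash C$. Next,
$$
\infer[\wedge R]{A \SL C, A, A \BS B \vdash A \wedge B}
{\infer[\SL L]{A \SL C, A, A \BS B \vdash A}{A, A \BS B \vdash C & A \vdash A}
&
\infer[\SL L]{A \SL C, A, A \BS B \vdash B}{A \vdash C & A, A \BS B \vdash B}}
$$
Let $E = (x \SL y) \wedge (x \SL z)$. Then $A \wedge B \vdash E \vee w$ is an
instance of $\mathcal{D}$. From $E, y \vdash x$ and $E, z \vdash x$ we obtain
$E \vdash x \SL (y \vee z)$ by $\vee L$ and $\SL R$, whence
$E \vee w \vdash (x \SL (y \vee z)) \vee w$. Two cuts finish the derivation.

{\em Non-derivability.} In the ring $R = \mathbb{Z}[s,t]$ take
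$$
v(x) = (st), \qquad v(y) = (t), \qquad v(z) = (s), \qquad v(w) = (s+t).
$$
Then $v(x \SL y) = (s)$, $v(x \SL z) = (t)$, and
$v(x \SL (y \vee z)) = (s) \cap (t) = (st)$. Each of $A$, $B$, $C$ therefore
has the value $M = (s,t)$. Since $(M : M) = R$, the antecedent has the value
$R\,M\,R = M$, which contains $s$. The succedent has the value $(st, s+t)$,
which does not contain $s$: substituting $t = -s$ in $s = f\,st + g\,(s+t)$
would make $s$ divisible by $s^2$ in $\mathbb{Z}[s]$. By
Proposition~\ref{P:sound}, the sequent is not derivable in $\IAL$.
\end{proof}

\section{Undecidability in the Presence of the Unit}\label{S:unit}

\subsection{Encoding Normal Systems in $\LLe$}

From now on, formulae are built from variables and $\One$ by $\BS$ and
$\wedge$. The calculus $\LLe$ of~\cite{KKS} has the axioms $A \vdash A$ and
$A, \One \vdash A$, the rules $\BS L$, $\BS R$, $\wedge L$, $\wedge R$, and
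three rules for formulae of the form $H = \One \wedge G$:
$$
\infer[L\varepsilon]{\Gamma, H, A, \Delta \vdash C}{\Gamma, A, H, \Delta \vdash C}
\qquad
\infer[R\varepsilon]{\Gamma, A, H, \Delta \vdash C}{\Gamma, H, A, \Delta \vdash C}
\qquad
\infer[D\varepsilon]{\Gamma, H, \Delta \vdash C}{\Gamma, H, H, \Delta \vdash C}
$$
There is no cut rule.\footnote{The rules for $\wedge$ have evident misprints
in the arXiv version of~\cite{KKS}, and $\wedge L$ is displayed there with
$\Delta$ empty. We apply $\wedge L$ only in that restricted form.}
In an L$\varepsilon$-model, $v(H)$ is either $\{\varepsilon\}$ or
$\varnothing$. Consequently these three rules, like the ordinary ones,
preserve truth in each individual model.

By a {\em logic} we mean any set of sequents. It is {\em sound} for a class of
models if its members are true in all models of that class.

\begin{theorem}[{\cite[Theorem~8]{KKS}}]\label{Th:undec}
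Every logic $\Lc$ which contains the sequents derivable in $\LLe$ and is sound
for L$\varepsilon$-models is $\Sigma^0_1$-hard, and hence undecidable.
\end{theorem}

The proof in~\cite{KKS} encodes Minsky machines by formulae of the shape
$\Psi \BS ((\Phi \BS b) \BS b)$, stored under $\One \wedge G$, and recovers
computations from a language model. We keep these devices, which are due to
its authors. (For the semantic method they refer to Lafont~\cite{Lafont},
among others. An earlier undecidability result with one division, for
derivability from hypotheses, is due to Buszkowski~\cite{Buszko82}.) The
simplification comes from choosing a model of computation whose steps are
exactly what these formulae express. The name ``Post-ish productions,'' given
in~\cite{KKS} to an auxiliary statement on cyclic shifts, already points
to it.

\begin{definition}
A {\em normal system}~\cite{Post43} $\Nc$ consists of a finite alphabet
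$\Var$, an initial word $\Omega \in \Var^*$, and finitely many
{\em productions} $(\Phi,\Psi) \in \Var^* \times \Var^*$. Such a production
turns any word $\Phi\Delta$ into $\Delta\Psi$. By $T(\Nc)$ we denote the least
set of words which contains $\Omega$ and is closed under the productions.
\end{definition}

Membership in $T(\Nc)$ is a classical undecidable problem. To leave no part of
the simulation out of sight, we include the standard reduction from string
rewriting, based on Post's idea of rotating the word. A {\em semi-Thue system}
$\Rc$ over a finite alphabet $\Sigma$ is a finite set of pairs of words
$(\Phi,\Psi)$, each allowing the steps $X \Phi Y \Rightarrow X \Psi Y$. We use
the theorem of Markov and Post~\cite{Markov,Post47}: {\em given $\Rc$, $U$,
and $V$, the problem whether $U \Rightarrow^* V$ is $\Sigma^0_1$-complete.}
Let $\Nc(\Rc,U)$ be the normal system over $\Var = \Sigma \cup \{e\}$, with
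$e$ a new letter, whose initial word is $eU$ and whose productions are the
pairs from $\Rc$ and the pairs $(a,a)$ for $a \in \Var$.

\begin{lemma}\label{Lm:post}
$T(\Nc(\Rc,U)) = \{ YeX \mid X, Y \in \Sigma^*,\ U \Rightarrow^* XY \}$.
In particular, this set contains $eV$ if and only if $U \Rightarrow^* V$.
\end{lemma}

\begin{proof}
The productions $(a,a)$ generate all cyclic shifts of a word, and shifting
$YeX$ does not change the associated word $XY$. A pair $(\Phi,\Psi) \in \Rc$
applies to $YeX$ exactly when $Y = \Phi Y'$, because $e$ does not occur in
$\Phi$. The result is $Y'eX\Psi$, so the associated word changes from
$X \Phi Y'$ to $X \Psi Y'$. Thus, up to cyclic shifts, the productions from
$\Rc$ perform all rewriting steps and nothing else.
\end{proof}

Now fix any normal system $\Nc$. We regard its letters as variables and its
words as sequences of variables, and take one more variable $b$. Division by a
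word is defined by $\varepsilon \BS C = C$ and
$(\Phi a) \BS C = a \BS (\Phi \BS C)$. Let
$$
G = (\Omega \BS b) \wedge
\bigwedge_{(\Phi,\Psi)} \Psi \BS ((\Phi \BS b) \BS b),
\qquad H = \One \wedge G,
$$
where $(\Phi,\Psi)$ runs over the productions. A word $W \in \Var^*$ is
encoded by the sequent $W, H \vdash b$.

\begin{theorem}\label{Th:forw}
If $W \in T(\Nc)$, then $W, H \vdash b$ is derivable in $\LLe$.
\end{theorem}

\begin{theorem}\label{Th:back}
Let $v$ be an L$\varepsilon$-model over $\Var$ with $v(a) = \{a\}$ for
$a \in \Var$ and $v(b) = T(\Nc)$. If $W, H \vdash b$ is true in $v$, then
$W \in T(\Nc)$.
\end{theorem}

These two statements imply Theorem~\ref{Th:undec}. Indeed, for $\Lc$ as in
that theorem they show that $W, H \vdash b$ belongs to $\Lc$ if and only if
$W \in T(\Nc)$. Taking $\Nc = \Nc(\Rc,U)$ and $W = eV$, we obtain by
Lemma~\ref{Lm:post} a computable reduction of the problem
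$U \Rightarrow^* V$ to $\Lc$.

For Theorem~\ref{Th:forw} we need one derivation, a variant of the one
in~\cite[Lemma~11]{KKS}. Applying $\BS R$ or $\BS L$ once for each letter of a
word $\Phi$, the latter with axioms $a \vdash a$ as left premises, gives the
derived rules
$$
\infer[\BS R^*]{\Pi \vdash \Phi \BS C}{\Phi, \Pi \vdash C}
\qquad\qquad
\infer[\BS L^*]{\Gamma, \Phi, \Phi \BS C \vdash D}{\Gamma, C \vdash D}
$$

\begin{lemma}\label{Lm:step}
For each production $(\Phi,\Psi)$ and each word $\Delta$, the sequent
$\Delta, \Psi, H \vdash b$ is derivable in $\LLe$ from
$\Phi, \Delta, H \vdash b$.
\end{lemma}

\begin{proof}
$$
\infer[D\varepsilon]{\Delta, \Psi, H \vdash b}
{\infer[R\varepsilon\text{, once per letter of $\Psi$}]{\Delta, \Psi, H, H \vdash b}
{\infer[\wedge L\text{, repeatedly}]{\Delta, H, \Psi, H \vdash b}
{\infer[\BS L^*]{\Delta, H, \Psi, \Psi \BS ((\Phi \BS b) \BS b) \vdash b}
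{\infer[\BS L]{\Delta, H, (\Phi \BS b) \BS b \vdash b}
{\infer[\BS R^*]{\Delta, H \vdash \Phi \BS b}{\Phi, \Delta, H \vdash b}
& b \vdash b}}}}}
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:forw}]
From $b \vdash b$ we get $\Omega, \Omega \BS b \vdash b$ by $\BS L^*$, and
then $\Omega, H \vdash b$ by $\wedge L$. Now use Lemma~\ref{Lm:step} once for
each production applied in generating $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:back}]
Write $T = T(\Nc)$. For any word $\Phi$ and formula $C$ we have
$v(\Phi \BS C) = \{ \Delta \mid \Phi\Delta \in v(C) \}$. Hence
\begin{align*}
\varepsilon \in v(\Omega \BS b) &\iff \Omega \in T,\\
\varepsilon \in v(\Psi \BS ((\Phi \BS b) \BS b)) &\iff
(\forall \Delta)\ (\Phi\Delta \in T \text{ implies } \Delta\Psi \in T).
\end{align*}
The conditions on the right hold by the definition of $T$. So
$v(H) = \{\varepsilon\}$, and the truth of $W, H \vdash b$ means that
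$W \in T$.
\end{proof}

This completes the proof of Theorem~\ref{Th:undec}.

\subsection{Consequences for Regular Models}

Call an L$\varepsilon$-model {\em regular} if the values of all variables are
regular languages. In~\cite[Theorem~17]{KKS}, a comparison of complexity
bounds shows that some sequent is true in all regular models without being
true in all L$\varepsilon$-models. Finding such a sequent is left open there.
One instance of our encoding provides it. The idea is the well-known fact that
$pq = 1$ implies $qp = 1$ in finite monoids, but not in the bicyclic monoid.

Let $\Rc_0 = \{ (\varepsilon, pq), (pq, \varepsilon) \}$. For
$\Nc(\Rc_0,\varepsilon)$, the formula $H$ is $H_0 = \One \wedge G_0$, where
$$
G_0 = (e \BS b) \wedge \bigl(q \BS (p \BS (b \BS b))\bigr) \wedge
\bigl((q \BS (p \BS b)) \BS b\bigr) \wedge
\bigwedge_{a \in \{e,p,q\}} a \BS ((a \BS b) \BS b).
$$

\begin{theorem}\label{Th:regdiff}
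The sequent $e, q, p, H_0 \vdash b$ is true in every regular model and false
in some L$\varepsilon$-model.
\end{theorem}

\begin{proof}
Inserting or deleting $pq$ preserves the property that no prefix has more
letters $q$ than letters $p$. Hence $\varepsilon \not\Rightarrow^* qp$, and by
Lemma~\ref{Lm:post} the model of Theorem~\ref{Th:back} falsifies the sequent.

Now let $v$ be regular. If $v(H_0) = \varnothing$, there is nothing to prove,
so let $v(H_0) = \{\varepsilon\}$. Call $U \in \{p,q\}^*$ {\em good} if
$e, U, H_0 \vdash b$ is true in $v$, that is, if $v(eU) \subseteq v(b)$. The
rules of $\LLe$ preserve truth in $v$. So the empty word is good by
Theorem~\ref{Th:forw}, and rewriting by $\Rc_0$ preserves goodness by
Lemmas~\ref{Lm:post} and~\ref{Lm:step}.

The word $p^n U$ is good exactly when $v(U)$ is contained in
$K_n = v(ep^n) \BS v(b)$. Each $K_n$ is an intersection of quotients
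$\{u\} \BS v(b)$, and the regular language $v(b)$ has only finitely many such
quotients. Hence $K_n = K_{n+k}$ for some $n \ge 0$ and $k \ge 1$, and the
prefixes $p^n$ and $p^{n+k}$ can be exchanged in good words. Denoting this
exchange by $\sim$, we have
$$
\varepsilon \Rightarrow^* p^n q^n \sim p^{n+k} q^n \Rightarrow^* p^k
\Rightarrow^* p^{n+k} q^{n+1} p \sim p^n q^{n+1} p \Rightarrow^* qp.
$$
Thus $qp$ is good.
\end{proof}

The undecidability proof of~\cite{KKS} does not apply to the theory of regular
models. Ours can be made to apply by the usual passage to recursively
inseparable sets.

\begin{theorem}\label{Th:regundec}
Every logic $\Lc$ which contains the sequents derivable in $\LLe$ and is sound
for regular models is undecidable.
\end{theorem}

\begin{proof}
We use two classical facts. First, there is a deterministic Turing machine
such that no decidable set contains all the inputs it accepts and none of the
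inputs on which it halts and rejects~\cite{Rogers}. Second, the standard
simulation of a deterministic machine by rewriting~\cite{Post47} gives a
semi-Thue system $\Rc$, a word $V$, and computable words $U_n$ with the
following property. The words reachable from $U_n$ are the codes of the
configurations in the run on input $n$ and, if this run accepts, the words met
while erasing its last configuration down to $V$. The word $V$ is not the code
of a configuration.

Let $S_n$ be the sequent encoding $eV$ for $\Nc(\Rc,U_n)$. If $n$ is accepted,
then $S_n \in \Lc$ by Lemma~\ref{Lm:post} and Theorem~\ref{Th:forw}. If $n$ is
rejected, then by Lemma~\ref{Lm:post} the set $T(\Nc(\Rc,U_n))$ is finite and
omits $eV$. The model of Theorem~\ref{Th:back}, with the unused variables
interpreted by $\varnothing$, is then regular and falsifies $S_n$. So
$S_n \notin \Lc$. Therefore $\{ n \mid S_n \in \Lc \}$ separates accepted
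inputs from rejected ones, and is undecidable.
\end{proof}

Truth in a given regular model can be checked with finite automata. Hence, as
observed in~\cite{KKS}, the sequents which fail in some regular model can be
enumerated. By Theorem~\ref{Th:regundec}, the theory of regular models is
therefore not recursively enumerable.

\section{Concluding Remarks}

We have reproved the incompleteness theorem and the undecidability theorem
of~\cite{KKS}. Its completeness results for conjunction alone already have a
short canonical model proof, and we have not revisited them. Let us list what
is different from~\cite{KKS}.
\begin{itemize}
\item The proof search for the sequent with disjunction is replaced by one
valuation in the ideals of $\mathbb{Z}[s,t]$, which handles all five calculi
together. Lattices of ideals are modular, so the sequent remains underivable
if the modular law is added to $\IAL$.

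\item In the undecidability proof, the key formula and its derivation come
from~\cite{KKS}, and the cyclic shifts are confined to the classical
Lemma~\ref{Lm:post}. Counters, the six kinds of instructions, and the case
analysis needed to verify the model are gone. The derivations use neither
$L\varepsilon$, nor $\wedge R$, nor the axiom for $\One$, so
Theorems~\ref{Th:undec} and~\ref{Th:regundec} also hold with these removed
from $\LLe$.

\item Two questions of~\cite{KKS} on regular models are answered: there is an
explicit separating sequent, and the theory of regular models has no
recursively enumerable axiomatization.
\end{itemize}
Our arguments give no upper bound for the theory of all L$\varepsilon$-models
in the language of $\BS$, $\wedge$, $\One$. In particular, they do not settle
the question, also raised in~\cite{KKS}, whether that theory is recursively
enumerable.

\end{document}
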